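\documentclass[titlepage,11pt]{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb}

\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\done}{\hfill$\blacksquare$\bigbreak}
\newcommand{\step}[2]{\par\bigskip\noindent(#1) {\em #2}\par\bigskip\noindent}
\newcommand{\EE}{\mathbb{E}}

\title{Polynomial $\chi$-boundedness and oriented stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For which oriented trees $H$ is the chromatic number of every oriented graph with no induced copy of $H$ at most a
{\em polynomial} in its clique number? Chudnovsky, Scott and Seymour showed that when $H$ is an oriented star there is some
bound, but the one their argument provides is at least doubly exponential.
We prove that every oriented star admits a polynomial bound. The degree of the polynomial is linear in the size of the star,
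which is best possible up to a constant factor. It follows that stars are exactly the trees all of whose orientations admit
polynomial bounds.
\end{abstract}

\section{Introduction}

By a {\em digraph} we shall mean an orientation of a finite simple graph. We write $u\to v$ if there is an edge with tail $u$
and head $v$. The words ``adjacent'', ``neighbour'', ``clique'' and ``stable'' refer to the underlying graph, and so do the
chromatic number $\chi(G)$ and the clique number $\omega(G)$. A graph or digraph is {\em $H$-free} if it has no induced copy
of $H$.

A graph $H$ is {\em $\chi$-bounding} if, for some function $f$, all $H$-free graphs $G$ satisfy $\chi(G)\le f(\omega(G))$. It is
{\em polynomially $\chi$-bounding} if $f$ can be chosen to be a polynomial. Obtaining a polynomial is a separate problem from
obtaining a bound at all: Bria\'nski, Davies and Walczak~\cite{bdw} found hereditary classes in which $\chi$ is bounded by a
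function of $\omega$, but by no polynomial. Among the forests known to be polynomially $\chi$-bounding are star forests and
double stars, by theorems of Scott, Seymour and Spirkl~\cite{sss2,sss3}, and the five-vertex path, by a recent theorem of
Nguyen~\cite{nguyen}.

Both definitions make sense for a digraph $H$, with $G$ ranging over digraphs. Here there are few candidates. The directed
three-edge path is not $\chi$-bounding (Kierstead and Trotter~\cite{kt}), and neither is the alternating one
(Gy\'arf\'as~\cite{gyarfas}). On the other hand, after partial results by Kierstead and R\"odl~\cite{kr} and by
Aboulker et al.~\cite{aboulker}, it was proved by Chudnovsky, Scott and Seymour~\cite{css} that all oriented stars are
$\chi$-bounding, and that so are the other two orientations of the three-edge path.

The polynomial problem is not considered in~\cite{css}. For an oriented star $H$, the position has been as follows, as far as
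we know.
\begin{itemize}
\item If the edges of $H$ all leave the centre, then Ramsey's theorem bounds the outdegrees of an $H$-free digraph by a
polynomial in $\omega$, and this gives a polynomial bound on $\chi$. The same works if they all enter the centre.
\item If $H$ is the directed two-edge path, then $H$-free digraphs are orientations of comparability graphs, by a theorem of
Ghouila-Houri~\cite{gh}, and so $\chi=\omega$.
\item For a general $H$, the only bound is that of~\cite{css}. It comes from an induction on $\omega$ in which every step at
least squares the bound, and so it is at least doubly exponential.
\end{itemize}
We solve the problem for all stars.

\begin{thm}\label{main}
All oriented stars are polynomially $\chi$-bounding.
\end{thm}

Let $S_t$ be the oriented star whose centre has $t$ in-neighbours and $t$ out-neighbours. Each oriented star is an induced
subdigraph of some $S_t$, and so \ref{main} is a consequence of the next statement.

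\begin{thm}\label{explicit}
Let $t\ge 1$ and $\kappa\ge \max(t,100)$ be integers. If $G$ is an $S_t$-free digraph with $\omega(G)\le \kappa$, then
$\chi(G)\le \kappa^{500t}$.
\end{thm}

The constant $500$ could certainly be lowered, but the exponent has to be linear in $t$. Indeed, for fixed $t\ge 2$,
Spencer~\cite{spencer} showed that there are graphs with clique number at most $\kappa$, with no stable set of size $2t$, and with
$\Omega((\kappa/\log \kappa)^{t+1/2})$ vertices. All orientations of such a graph are $S_t$-free, and its chromatic number
exceeds $\kappa^t$ when $\kappa$ is large.

A tree other than a star can be oriented to contain an induced directed three-edge path. So \ref{main} and~\cite{kt} give a
characterization.

\begin{thm}\label{trees}
All orientations of a tree $T$ are polynomially $\chi$-bounding if and only if $T$ is a star.
\end{thm}

There is also a consequence for ordered graphs. Directing each edge towards its later end, we see that excluding any one
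ordered star as an induced ordered subgraph forces $\chi$ to be at most a polynomial in $\omega$.

Two natural cases of the general question are not settled here. One is that of disjoint unions of oriented stars, where the
usual argument for combining components loses an exponential factor. The other is that of the two $\chi$-bounding orientations
of the three-edge path; the best bounds we know for these come from work of Cook et al.~\cite{cook}, and have the form
$\omega^{O(\omega)}$.

The proof is built on an idea from section 3 of~\cite{css}. In an $S_t$-free digraph, a blown-up cyclic triangle determines a set
of vertices, each of which has few in-neighbours or few out-neighbours outside the set. Such sets can be removed one after
another, and after a few edges at each vertex are discarded they are arranged acyclically. Our \ref{peel} and \ref{tame} are
versions of 3.6 and 3.4 of that paper. To get a polynomial from this idea we need three further ingredients. First, in
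section 3 we show that polynomially large chromatic number already forces a blown-up cyclic triangle. Second, we replace the
induction on $\omega$ by an induction on a different parameter, which falls by a constant factor at each step, so that there are
only $O(\log \omega)$ steps. Third, we arrange that each step multiplies the number of colours only by a constant. The
discarded edges are accumulated, and are paid for once, at the end.

\section{Joined sets}

For the rest of the paper, $t\ge 1$ and $\kappa\ge \max(t,100)$ are fixed integers, and
$$\lambda=\kappa^t,\qquad n=\kappa^{66t},\qquad \delta=\kappa^{-31}.$$
A digraph is {\em admissible} if it is $S_t$-free and has clique number at most $\kappa$. Induced subdigraphs of admissible
digraphs are admissible. The sets of neighbours, out-neighbours and in-neighbours of $v$ are written $N(v)$, $N^+(v)$ and
$N^-(v)$. Note that $v\notin N(v)$; when we say that two random vertices are nonadjacent, we allow them to be equal.

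The Erd\H{o}s--Szekeres bound~\cite{es} says that a graph with at least $\binom{\kappa+m-1}{m-1}$ vertices has a clique of size
$\kappa+1$ or a stable set of size $m$. This binomial coefficient is at most $1+\kappa+\cdots+\kappa^{m-1}$. Hence, in an admissible
digraph, any $\kappa^m$ vertices include a stable set of size $m$.

Two sets of vertices $A,B$ are {\em joined} if they are disjoint and no stable set has $t$ vertices in $A$ and $t$ vertices in
$B$. Subsets of joined sets are joined. A digraph is $S_t$-free precisely when $N^+(v)$ and $N^-(v)$ are joined for every
vertex $v$, and this is the only way in which we shall use that hypothesis. From the previous paragraph we have:

\begin{thm}\label{few}
Let $A,B$ be joined sets in an admissible digraph, and let $L\subseteq A$ be a stable set of size $t$. Then fewer than
$\lambda$ vertices of $B$ have no neighbour in $L$.
\end{thm}

We shall often work with probability distributions on the vertex set, and we need two facts about them. The first provides
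nonadjacent pairs.

\begin{thm}\label{nonadj}
Let $G$ be admissible, let $\mu$ be a probability distribution on $V(G)$, let $W\subseteq V(G)$, and let $\theta>0$. Then the
set of all $x\in W$ with $\mu(W\setminus N(x))<\theta$ has measure at most $\kappa\theta$. In particular, two independent samples
from $\mu$ are nonadjacent with probability at least $1/(4\kappa)$.
\end{thm}
\Proof
Let $K$ be a maximal clique within the set in question. The set is covered by the sets $W\setminus N(x)$ with $x\in K$, and
there are at most $\kappa$ of these. For the last assertion, take $W=V(G)$ and $\theta=1/(2\kappa)$.\done

The second fact is that there are very few nonadjacent pairs between joined sets. A distribution is {\em flat} if it gives each
vertex probability at most $1/n$. For instance, the uniform distribution on a set of at least $n$ vertices is flat, and so is
any mixture of flat distributions. The proof uses dependent random choice (see~\cite{fs}).

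\begin{thm}\label{dense}
Let $A,B$ be joined sets in an admissible digraph, and let $x,y$ be independent random vertices with flat distributions. The
probability that $x\in A$, $y\in B$ and $x,y$ are nonadjacent is at most $\delta$.
\end{thm}
\Proof
Call this probability $p$, and let $\mu,\nu$ be the distributions of $x,y$. Take $2t$ independent samples from $\nu$, and let
$U$ be the set of $a\in A$ such that all the samples lie in $B\setminus N(a)$. By convexity,
$$\EE\,\mu(U)=\sum_{a\in A}\mu(a)\,\nu(B\setminus N(a))^{2t}\ge p^{2t},$$
and hence $\EE\,\mu(U)^t\ge p^{2t^2}$.

For a given $U$, let $\sigma(U)$ be the probability that $t$ independent samples from $\mu$ are distinct and form a stable subset
of $U$. By \ref{few}, a fixed stable subset of $A$ of size $t$ is included in $U$ with probability at most $(\lambda/n)^{2t}$.
Thus $\EE\,\sigma(U)\le (\lambda/n)^{2t}$.

\step{1}{For every $U$ we have $\mu(U)^t\le (\lambda^2/n)^t+2\lambda^t\sigma(U)$.}
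This is clear unless $\mu(U)\ge \lambda^2/n$. In that case, take $\lambda$ independent samples from $\mu$ conditioned on $U$. Any
two of them coincide with probability at most $\lambda^{-2}$. So with probability at least $1/2$ they are all distinct, and
then some $t$ of them form a stable set. The union bound gives $\lambda^t\sigma(U)/\mu(U)^t\ge 1/2$, and (1) follows.

\bigskip

Taking expectations in (1), we obtain
$$p^{2t^2}\le (\lambda^2/n)^t+2\lambda^t(\lambda/n)^{2t}\le 3(\lambda^2/n)^t=3\kappa^{-64t^2}.$$
Therefore $p\le 3\kappa^{-32}\le \delta$, as \ref{dense} asserts.\done

\section{Finding a core}

Subscripts $1,2,3$ are to be read modulo $3$. A {\em core} is a triple $(A_1,A_2,A_3)$ of disjoint stable sets, each of size
$3t$, such that $u\to v$ for all $u\in A_i$ and $v\in A_{i+1}$, for $i=1,2,3$. Our goal in this section is a polynomial bound for
admissible digraphs without cores. We begin by showing that a moderate density of cyclic triangles yields a core.

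\begin{thm}\label{getcore}
Let $G$ be admissible, and let $x_1,x_2,x_3$ be independent random vertices with flat distributions. If
$x_1\to x_2\to x_3\to x_1$ with probability at least $\kappa^{-8}$, then $G$ has a core.
\end{thm}
\Proof
Let $\mu_i$ be the distribution of $x_i$, and define the random sets
$$V_i=\left(N^+(x_{i-1})\cap N^-(x_{i+1})\right)\setminus N(x_i)\qquad (i=1,2,3).$$
We have $V_i\subseteq N^+(x_{i-1})$ and $V_{i+1}\subseteq N^-(x_{i-1})$, and so $V_1,V_2,V_3$ are pairwise joined. Let $e_i$ be the
$(\mu_i\times\mu_{i+1})$-measure of the set of pairs $(y,z)\in V_i\times V_{i+1}$ for which $y\to z$ fails.

\step{1}{$\EE\, e_i\le 2\delta$ for $i=1,2,3$.}
Sample $y$ from $\mu_i$ and $z$ from $\mu_{i+1}$, independently of each other and of $x_1,x_2,x_3$. Then $\EE\, e_i$ is the
probability that $y\in V_i$ and $z\in V_{i+1}$, and either $y,z$ are nonadjacent or $z\to y$. The first alternative contributes
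at most $\delta$, by \ref{dense} applied with $x_1,x_2,x_3$ fixed. In the second alternative we have $x_i\to z\to y$, and
$x_i,y$ are nonadjacent. This too has probability at most $\delta$, by \ref{dense} applied to $N^-(z)$ and $N^+(z)$ with $z$
fixed. So (1) holds.

\bigskip

By \ref{nonadj}, applied with $x_{i-1},x_{i+1}$ fixed and $W=N^+(x_{i-1})\cap N^-(x_{i+1})$, the probability that $x_i\in W$ and
$\mu_i(V_i)<\kappa^{-10}$ is at most $\kappa^{-9}$. Hence, with probability at least
$\kappa^{-8}-3\kappa^{-9}\ge \kappa^{-8}/2$, we have $\mu_i(V_i)\ge \kappa^{-10}$ for all three values of $i$. In view of (1), we
can fix such an outcome with $e_1+e_2+e_3\le 12\kappa^8\delta$. Let $\nu_i$ be $\mu_i$ conditioned on $V_i$. For independent
samples $y$ from $\nu_i$ and $z$ from $\nu_{i+1}$, the probability that $y\to z$ fails is at most
$$12\kappa^{28}\delta=12\kappa^{-3}\le 1/(100t).$$

Call $y\in V_i$ {\em typical} if both $\nu_{i+1}(V_{i+1}\setminus N^+(y))$ and $\nu_{i-1}(V_{i-1}\setminus N^-(y))$ are at most
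$1/(12t)$. By Markov's inequality, the typical vertices of $V_i$ have $\nu_i$-measure at least $3/4$. For $i=1,2,3$ in turn, we
choose a stable set $A_i$ of $3t$ typical vertices of $V_i$, having the edges to and from the earlier sets that a core
requires. This is possible, because at most $6t$ vertices have been chosen already, and each of them rules out a subset of
$V_i$ of $\nu_i$-measure at most $1/(12t)$. The remaining typical vertices have $\nu_i$-measure at least $1/4$, so they number at
least $\kappa^{-10}n/4\ge \kappa^{3t}$, and include a stable set of size $3t$. The resulting triple is a core.\done

The next result applies in particular to digraphs with no cyclic triangle, and so it gives a polynomial form of the theorem of
Kierstead and R\"odl~\cite{kr} on those digraphs. The plan is to colour each vertex by the size of a largest clique among its
out-neighbours, as one would in a partial order. A single clique is too fragile for this, and we use a random clique instead.

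\begin{thm}\label{nocore}
If $G$ is admissible and has no core, then $\chi(G)\le \kappa^3n^2$.
\end{thm}
\Proof
For $m\ge 0$ let $\eta_m=(1+1/\kappa)^m/(4n)$; thus $1/(4n)\le \eta_m\le 1/n$ when $m\le \kappa$. The {\em rank} of a vertex $v$
is the largest $m$ for which there is a random clique of size $m$, included in $N^+(v)$, that contains each vertex with
probability at most $\eta_m$. Fix such a random clique $K_v$. The empty clique is allowed, so every rank lies in
$\{0,\ldots,\kappa-1\}$. When $v$ has positive rank, let $\mu_v$ be the distribution of a uniformly chosen member of $K_v$. It is
flat, and its support lies in $N^+(v)$.

Let $u\to v$ be an edge whose ends have the same rank. We call it {\em transitive} if $K_v\subseteq N^+(u)$ with probability at
least $1-1/(4\kappa)$. If it is not transitive, then the rank is positive, and
$$\mu_v\left(V(G)\setminus N^+(u)\right)\ge 1/(4\kappa^2)\ge 2\kappa^{-3}.$$
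In that case we call the edge {\em cyclic} if $\mu_v(N^-(u))\ge \kappa^{-3}$, and {\em loose} otherwise. A loose edge therefore
satisfies $\mu_v(V(G)\setminus N(u))\ge \kappa^{-3}$.

\step{1}{Each vertex is the head of fewer than $n$ loose edges, and the tail of fewer than $8\kappa n$ transitive edges.}
If $v$ is the head of $n$ loose edges, then a uniformly chosen tail of one of them and an independent sample from $\mu_v$ are
nonadjacent with probability at least $\kappa^{-3}$. This is impossible by \ref{dense}.

Now suppose that a vertex $u$ of rank $m$ is the tail of $8\kappa n$ transitive edges. Pick the head $v$ of one of them uniformly,
and then sample $K_v$ conditioned on being included in $N^+(u)$. Adding $v$, we get a random clique of size $m+1$ in $N^+(u)$.
It contains any given vertex with probability at most
$$\frac{\eta_m}{1-1/(4\kappa)}+\frac{1}{8\kappa n}\le \left(1+\frac{1}{2\kappa}\right)\eta_m+\frac{\eta_m}{2\kappa}=\eta_{m+1}.$$
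So the rank of $u$ exceeds $m$, a contradiction, and (1) is established.

\bigskip

By (1), every subgraph of the graph formed by the loose and transitive edges has average degree at most $(16\kappa+2)n$. This
graph is therefore $17\kappa n$-colourable. Refining such a colouring by rank, we divide $V(G)$ into at most $17\kappa^2n$ sets,
within each of which all vertices have the same rank and all edges are cyclic. Let $X$ be one of these sets.

\step{2}{No vertex of $X$ has both $n$ out-neighbours in $X$ and $n$ in-neighbours in $X$.}
Otherwise $X$ includes two joined sets of size $n$. By \ref{dense}, we can name them $U,V$ in such a way that $u\to v$ for at
least a third of the pairs $(u,v)\in U\times V$. In particular $G[X]$ has a cyclic edge, so its vertices have positive rank.
Choose $u\in U$ and $v,v'\in V$ uniformly and independently, and then sample $b$ from $\mu_v$ and $b'$ from $\mu_{v'}$. Thus
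$u$, $(v,b)$ and $(v',b')$ are independent.

Let $q(u)$ be the probability, given $u$, that $u\to v$ and $b\to u$. The edges of $G[X]$ are cyclic, and so
$\EE\, q(u)\ge \kappa^{-3}/3$. Let $\mathcal E$ be the event that $v,v'\in N^+(u)$, that $b,b'\in N^-(u)$, and that $b,b'$ are
nonadjacent. Given $u$ and the first two conditions, $b$ and $b'$ are independent and identically distributed. So by
\ref{nonadj}, the probability of $\mathcal E$ is at least
$$\EE\, q(u)^2/(4\kappa)\ge \kappa^{-7}/36.$$

We examine the pair $v,b'$. The probability that $\mathcal E$ holds and $v,b'$ are nonadjacent is at most $\delta$, by \ref{dense}
applied to $N^+(u)$ and $N^-(u)$ with $u$ fixed. If $\mathIf $\mathcal E$ holds and $b'\to v$, then $b'\in N^-(v)$ and $b\in N^+(v)$ are nonadjacent. This also has probability at most
$\delta$, by \ref{dense} with $v$ fixed. In all other outcomes of $\mathcal E$ we have $u\to v\to b'\to u$. Hence this last event
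has probability at least $\kappa^{-7}/36-2\delta\ge \kappa^{-8}$. But $u,v,b'$ are independent, with flat distributions, and so
\ref{getcore} gives a core. This contradiction shows that (2) holds.

\bigskip

A digraph with all outdegrees less than $n$ is $2n$-colourable, and so is one with all indegrees less than $n$. By (2), then,
$\chi(G[X])\le 4n$. Summing over the sets $X$ gives $\chi(G)\le 68\kappa^2n^2\le \kappa^3n^2$, which completes the proof of
\ref{nocore}.\done

\section{Using a core}

Here is what a core does for us. It is important that the set $Y$ below has size independent of $\kappa$.

\begin{thm}\label{peel}
Let $G$ be admissible and have a core. Then there are nonempty sets $Y\subseteq Z\subseteq V(G)$ with $|Y|=9t$, such that every
vertex of $Z$ has a neighbour in $Y$, and every vertex of $Z$ has either at most $\kappa^{3t}$ out-neighbours outside $Z$ or at
most $\kappa^{3t}$ in-neighbours outside $Z$.
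\end{thm}
\Proof
Let $(A_1,A_2,A_3)$ be a core and $Y=A_1\cup A_2\cup A_3$. Let $Z$ consist of the vertices that have at least $2t$ neighbours in
one of $A_1,A_2,A_3$; it includes $Y$. Let $W$ consist of the vertices outside $Z$ that have a neighbour in $Y$.

Suppose that $w\in W$ is adjacent to $y\in A_i$. If $w\to y$, then $w$ is an in-neighbour of $y$ with no neighbour in some
$t$-element subset of $A_{i+1}\subseteq N^+(y)$. If $y\to w$, the same is true with the directions reversed and with $A_{i-1}$ in
place of $A_{i+1}$. Applying \ref{few} for each choice of $y$, of the direction and of the subset, we find that
$|W|\le 18t\cdot 2^{3t}\lambda$.

Now let $z\in Z$. There is a stable set $L\subseteq Y$ of size $t$ that is included in $N^+(z)$ or in $N^-(z)$. In the first
case, by \ref{few}, fewer than $\lambda$ in-neighbours of $z$ have no neighbour in $L$, and all its other in-neighbours lie in
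$Z\cup W$. So $z$ has at most $\lambda+|W|\le \kappa^{3t}$ in-neighbours outside $Z$. In the second case the same count applies
to its out-neighbours.\done

To keep track of the exceptional edges in \ref{peel}, we make the following definition. A set $X\subseteq V(G)$ is
{\em $(h,k)$-tame} if $X$ can be coloured with $h$ colours, and each vertex of $X$ can mark at most $k$ of the edges of $G[X]$
incident with it, in such a way that every monochromatic directed cycle of $G[X]$ has a marked edge. Tameness passes to subsets.
Also, by using disjoint sets of colours, we see that a union of $m$ sets that are $(h,k)$-tame is $(mh,k)$-tame. A set of vertices
is {\em acyclic} if it induces no directed cycle.

\begin{thm}\label{tame}
Let $G$ be a digraph.
\begin{itemize}
\item Let $X_1,\ldots,X_m$ be disjoint $(h,k)$-tame sets, and suppose that for each $i$, every vertex of $X_i$ has at most $d$
out-neighbours in $X_{i+1}\cup\cdots\cup X_m$. Then $X_1\cup\cdots\cup X_m$ is $(h,k+d)$-tame. The same holds with in-neighbours
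in place of out-neighbours.
\item Every $(h,k)$-tame set is a union of $h(2k+1)$ acyclic sets.
\end{itemize}
\end{thm}
\Proof
For the first statement, use the same $h$ colours on all the sets $X_i$, keep the existing marks, and let each vertex also mark
its edges directed to later sets. A directed cycle that meets more than one of the sets has an edge from an earlier set to a
later one, and this edge is marked. Reversing all edges gives the version for in-neighbours.

For the second statement, note that every subgraph of the graph of marked edges has average degree at most $2k$. So this graph
has a proper $(2k+1)$-colouring. A set on which both colourings are constant is acyclic.\done

\section{Reducing the width}

Let $G$ be admissible, let $X\subseteq V(G)$, and let $s\ge n$ be an integer. The {\em $s$-width} of $X$, written $w_s(X)$, is the
largest number of pairwise joined subsets of $X$, each of size $s$. (It is a relative of the complete multipartite
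``templates'' used by Kierstead and Penrice~\cite{kp} and in~\cite{sss3}.) It does not increase when $X$ shrinks or $s$ grows.
If $A,B$ are joined then $w_s(A\cup B)\ge w_s(A)+w_s(B)$, and in particular
$$w_s(N^+(v)\cap X)+w_s(N^-(v)\cap X)\le w_s(X)$$
for every vertex $v$. We begin with an upper bound.

\begin{thm}\label{start}
If $G$ is admissible then $w_n(V(G))\le \kappa$.
\end{thm}
\Proof
Given $\kappa+1$ pairwise joined sets of size $n$, pick a vertex from each, uniformly and independently. By \ref{dense}, the
expected number of nonadjacent pairs among them is at most $\binom{\kappa+1}{2}\delta<1$. So $G$ would have a clique of size
$\kappa+1$.\done

The following is the inductive step.

\begin{thm}\label{shrink}
Let $G$ be admissible, let $s\ge n$, $h\ge \kappa^3n^2$ and $k\ge 0$ be integers, and let $r\ge 2$ be real. Suppose that every
subset of $V(G)$ with $16s$-width at most $9r/10$ is $(h,k)$-tame. Then every $X\subseteq V(G)$ with $w_s(X)\le r$ is
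$(39th,\,k+\kappa^{3t})$-tame.
\end{thm}
\Proof
Let $P$ be the set of $v\in X$ with $w_s(N^+(v)\cap X)\le r/10$, let $Q$ be the set of $v\in X$ with
$w_s(N^-(v)\cap X)\le r/10$, and let $R=X\setminus (P\cup Q)$.

\step{1}{$P$ and $Q$ are $(h,k)$-tame.}
By symmetry it is enough to show that $w_{16s}(P)\le 9r/10$. Suppose that $B_1,\ldots,B_m\subseteq P$ are pairwise joined sets of
size $16s$, where $m>9r/10$; thus $m\ge 2$. By \ref{dense}, at least $\frac34\binom{m}{2}(16s)^2$ edges have their ends in
different sets $B_i$. Consequently some vertex $v$ of $B_1\cup\cdots\cup B_m$ has at least $6(m-1)s\ge 3ms$ out-neighbours in this
union. If exactly $j$ of the sets $B_i$ contain $s$ or more out-neighbours of $v$, then $16sj+sm\ge 3ms$, and so $j\ge m/8$. Hence
$$w_s(N^+(v)\cap X)\ge m/8>r/10,$$
although $v\in P$. This contradiction gives (1).

\step{2}{For each $v\in R$, the sets $N^+(v)\cap X$ and $N^-(v)\cap X$ are $(h,k)$-tame.}
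The $s$-widths of these two sets both exceed $r/10$, and their sum is at most $r$. So each has $s$-width, and therefore
$16s$-width, at most $9r/10$. Thus (2) follows from the hypothesis.

\bigskip

We now remove sets $Z_1,Z_2,\ldots$ from $R$. As long as the subdigraph induced on $R\setminus (Z_1\cup\cdots\cup Z_{i-1})$ has a
core, we apply \ref{peel} to this subdigraph, and let $Z_i$ be the set $Z$ that it provides. The process ends, after $m$ steps
say, leaving a set $R'$ that includes no core. By \ref{nocore}, $\chi(G[R'])\le h$, and so $R'$ is $(h,0)$-tame.

Each $Z_i$ is covered by the out-neighbourhoods and in-neighbourhoods of $9t$ vertices of $R$. By (2), it is therefore
$(18th,k)$-tame. Let $Z_i^+$ be the set of vertices of $Z_i$ with at most $\kappa^{3t}$ out-neighbours in
$Z_{i+1}\cup\cdots\cup Z_m$, and let $Z_i^-=Z_i\setminus Z_i^+$. By \ref{peel}, each vertex of $Z_i^-$ has at most $\kappa^{3t}$
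in-neighbours in $Z_{i+1}\cup\cdots\cup Z_m$. Hence, by \ref{tame}, both
$Z_1^+\cup\cdots\cup Z_m^+$ and $Z_1^-\cup\cdots\cup Z_m^-$ are $(18th,\,k+\kappa^{3t})$-tame.

These two sets, together with $P$, $Q$ and $R'$, cover $X$. Since $36t+3\le 39t$, we have the conclusion of \ref{shrink}.\done

\noindent{\bf Proof of \ref{explicit}.}\ \
Let $G$ be admissible. For $j\ge 0$ put $s_j=16^jn$ and $r_j=(9/10)^j\kappa$, and let $J$ be the least integer with $r_J<2$. Since
$(9/10)^7<1/2$, we have $J\le 7\log_2\kappa\le \kappa$.

\step{1}{For $0\le j\le J$, every $X\subseteq V(G)$ with $w_{s_j}(X)\le r_j$ is $(h_j,k_j)$-tame, where
$h_j=(39t)^{J-j}\kappa^3n^2$ and $k_j=s_J+(J-j)\kappa^{3t}$.}
Suppose first that $j=J$. Then $X$ does not include two joined sets of size $s_J$, and so each vertex of $X$ has fewer than $s_J$
out-neighbours in $X$ or fewer than $s_J$ in-neighbours in $X$. Let each vertex mark all edges of $G[X]$ leaving it, in the first
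case, and all those entering it otherwise. Every directed cycle of $G[X]$ then has a marked edge, so $X$ is $(1,s_J)$-tame. For
$j<J$ we have $r_j\ge 2$, and the statement for $j$ follows from that for $j+1$ by \ref{shrink}. So (1) holds by downward
induction.

\bigskip

By \ref{start} and (1), $V(G)$ is $(h_0,k_0)$-tame. Here $\kappa^3n^2\le \kappa^{135t}$ and
$(39t)^J\le \kappa^{7\log_2(39t)}\le \kappa^{38t}$, so $h_0\le \kappa^{173t}$. Also $16^J\le \kappa^{28}$, so
$k_0\le \kappa^{94t}+\kappa^{4t}$ and $2k_0+1\le \kappa^{95t}$. By \ref{tame}, $V(G)$ is a union of at most $\kappa^{268t}$ acyclic
sets. An acyclic set includes no core, and so by \ref{nocore} it induces a subdigraph with chromatic number at most
$\kappa^{135t}$. Altogether $\chi(G)\le \kappa^{403t}$. This yields \ref{explicit}, and with it \ref{main} and \ref{trees}.\done

\end{document}
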